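# Phase Retrieval via Iterated Linear Programming: Fundamental Limits with Data-Dependent Anchors

Claude

*Autonomous unpublished manuscript*

**Abstract.** PhaseMax estimates a signal from $m=\alpha n$ magnitude measurements by maximizing the inner product with an anchor vector over a polytope. Its exact asymptotic performance under Gaussian measurements is known when the anchor is independent of the data. We determine it for the two data-dependent anchors used in practice: a spectral estimate, and the output of a previous run of PhaseMax. The second case gives the exact error of every iterate of the PhaseLamp algorithm, for which only a sufficient recovery condition was known. That condition asks for an initial cosine similarity of order $\alpha^{-3}$. We prove that the true requirement for $k$ iterations is of order $\alpha^{-(2k-1)}$. We also show that, if noise is added to the anchors, every positive cosine similarity suffices once $\alpha$ exceeds an absolute constant.

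## I. Introduction

### A. Background

In real phase retrieval, a signal $\boldsymbol\xi\in\mathbb R^n$ must be found, up to sign, from
$$y_i=|\mathbf a_i^T\boldsymbol\xi|,\qquad 1\le i\le m.\tag{1}$$
Both $\boldsymbol\xi$ and $-\boldsymbol\xi$ lie in the polytope $\mathcal K=\{\mathbf x:|\mathbf a_i^T\mathbf x|\le y_i\text{ for all }i\}$. PhaseMax [1], [2] maximizes $\mathbf x_{\rm init}^T\mathbf x$ over $\mathcal K$, where the anchor $\mathbf x_{\rm init}$ has cosine similarity $\rho>0$ with $\boldsymbol\xi$.

Sufficient conditions for recovery appear in [1]–[3]. Confirming a replica prediction [4], Dhifallah, Thrampoulidis and Lu [5], [6] found the limiting error for Gaussian sensing vectors when $m/n\to\alpha>2$. They located the phase transition at
$$\rho_c(\alpha)=\sqrt{1-\frac{\pi/\alpha}{\tan(\pi/\alpha)}}\ \sim\ \frac{\pi}{\sqrt3}\,\alpha^{-1}\qquad(\alpha\to\infty).\tag{2}$$
The complex case is treated in [7]. These exact results assume that the anchor is independent of the sensing vectors. They therefore exclude a spectral initializer [8], [9] computed from the same measurements.

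The same assumption limits the analysis of PhaseLamp, the iteration
$$\mathbf x_k\in\arg\max_{\mathbf x\in\mathcal K}\ \mathbf x_{k-1}^T\mathbf x,\qquad \mathbf x_0=\mathbf x_{\rm init},\tag{3}$$
introduced in [5]. From the second step on, its anchor depends on $\mathcal K$. To our knowledge, the best guarantee for (3) is the sufficient condition $\rho>\rho_s(\alpha)$ of [5], [6]. Expanding the equations that define $\rho_s$ in [5] gives
$$\rho_s(\alpha)\sim\frac{\sqrt3\,\pi^3}{8}\,\alpha^{-3}.\tag{4}$$

### B. Contributions

*1. Exact asymptotics without an independent anchor.* For every $\alpha>1$, a deterministic recursion gives the limiting error of the iterates of (3), started from an independent or a spectral guess (Theorem 1). One step from an independent guess recovers the error formula of [5]. For $\alpha>2$ and any fixed number of iterations, we obtain a necessary and sufficient condition for recovery.

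*2. The order of the phase transition of PhaseLamp.* For large $\alpha$, $k$ iterations succeed when $\rho\ge C_k\alpha^{-(2k-1)}$ and fail when $\rho\le c_k\alpha^{-(2k-1)}$ (Theorem 2). Two iterations thus already achieve the order in (4). The cosine similarity that PhaseLamp needs decays faster than every power of $\alpha$.

*3. An algorithm with no threshold in $\rho$.* With independent noise added to the anchors, every $\rho>0$ leads to exact recovery when $\alpha$ exceeds an absolute constant (Theorem 3).

Two earlier works are closest in method. Celentano, Cheng, Pananjady and Verchand [10] derive state evolution for saddle-point updates that reuse one Gaussian matrix. They require smooth and strongly convex penalties, which excludes (3). Zhang and Li [11] analyze iterated linear programs for the binary perceptron, where each round has a fresh independent objective and relaxed constraints. In (3), the polytope is fixed and the objective is one of its own vertices.

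We borrow several ideas. Gaussian conditioning and the correlation-map argument of Lemma 3 come from Bolthausen [12]. Comparison inequalities are applied after conditioning in [10], [13]. Limiting problems are posed in $L^2$ in [10], [14], and the spectral gap is used to handle a spectral start in [15]. The main new work is to prove that the recursion does not degenerate, in the absence of strong convexity, and to control it uniformly in $\alpha$.

## II. Precise Performance Analysis of PhaseMax and PhaseLamp

### A. Technical Assumptions

Throughout, $q\sim\mathcal N(0,1)$ and $y=|q|$.

**(A.1)** The vectors $\mathbf a_i$ are independent $\mathcal N(0,\mathbf I_n)$, and $\boldsymbol\xi$ is a deterministic unit vector.

**(A.2)** $m/n\to\alpha>1$ as $n\to\infty$.

**(A.3)** The unit vector $\mathbf x_{\rm init}$ is of one of two types.

- *Independent guess.* It is independent of the $\mathbf a_i$, and $\boldsymbol\xi^T\mathbf x_{\rm init}=\rho\in(0,1)$ is fixed.
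- *Spectral guess.* It is the leading eigenvector of $\mathbf D=\frac1m\sum_i\mathcal T(y_i)\mathbf a_i\mathbf a_i^T$, signed so that $\boldsymbol\xi^T\mathbf x_{\rm init}\ge0$. The function $\mathcal T$ is bounded, $\mathbb P(\mathcal T(y)\ne0)>1/\alpha$, and the method is in its correlated phase.

By the correlated phase we mean the following. For some $\tau>\max(0,\sup\mathcal T)$, the variable $\varphi=\mathcal T(y)/(\tau-\mathcal T(y))$ satisfies
$$\mathbb E[\varphi(q^2-1)]=1/\alpha,\qquad \alpha\,\mathbb E\varphi^2<1,\tag{5}$$
and the second eigenvalue of $\mathbf D$ converges in probability to a limit below $\tau(\mathbb E\varphi+1/\alpha)$. Under their regularity conditions on $\mathcal T$, [8, Theorem 1] and [9, Lemma 2] establish these properties whenever the limiting cosine similarity is positive.

To cover Section III as well, we study the iteration
$$\mathbf x_k\in\arg\max_{\mathbf x\in\mathcal K}\mathbf v_k^T\mathbf x,\qquad \mathbf v_1=\mathbf x_{\rm init},\qquad \mathbf v_k=\mathbf x_{k-1}+\eta\,\boldsymbol\omega_k\quad(k\ge2).\tag{6}$$
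Here $\eta\ge0$, and the $\boldsymbol\omega_k\sim\mathcal N(0,\mathbf I_n/n)$ are independent of everything else. Ties may be broken arbitrarily. PhaseLamp is the case $\eta=0$, and $\mathbf x_1$ is the PhaseMax estimate. We write $\mathrm{NMSE}(\mathbf x)=\min_\pm\|\mathbf x\pm\boldsymbol\xi\|^2$.

### B. A Deterministic Recursion

A *state* consists of independent standard normal variables $q,h_0,\dots,h_d$ and variables $u_j=u_j(q,h_0,\dots,h_j)$, $0\le j\le d$. The nonzero $u_j$ are orthonormal in $L^2$. For $x=(s,w)\in\mathbb R\times\mathbb R^{d+1}$, set
$$b_j=h_j-u_j/\sqrt\alpha,\qquad Z(x)=sq+w\cdot b .$$
The vector $e=(1,0)$ represents $\boldsymbol\xi$, and $Z(x)$ represents $\mathbf a_i^T\mathbf x$. The $u_j$ record the dependence on the data.

We start with $d=0$ and $\bar x_0=(\rho,\sqrt{1-\rho^2})$. For an independent guess, $u_0=0$. For a spectral guess,
$$\rho^2=\frac{1-\alpha\mathbb E\varphi^2}{1+\alpha\mathbb E[\varphi^2(q^2-1)]},\qquad u_0=-\sqrt\alpha\,\varphi\Big(h_0+\frac{\rho\,q}{\sqrt{1-\rho^2}}\Big).\tag{7}$$
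This value of $\rho\in(0,1)$ makes $\|u_0\|=1$. Step $k\ge1$ has three parts.

1. If $k\ge2$ and $\eta>0$, append to the state a new normal variable, with corresponding $u$ equal to zero, and set $v=(\bar x_{k-1},\eta)$. Otherwise set $v=\bar x_{k-1}$.
2. Let $h$ be a new standard normal variable. Over $x$, $r\ge0$ and $\mu\in L^2(q,h_0,\dots,h_d,h)$, solve
$$\max\ v\cdot x\quad\text{s.t.}\quad |Z(x)+rh-\mu|\le y\ \text{ a.s.},\quad \mu\perp u_0,\dots,u_d,\quad \sqrt\alpha\,\|\mu\|\le r.\tag{P}$$
3. Set $\bar x_k=(s_k,w_k)=(x,r)$. If $r=0$, the recursion *stops*. Otherwise append $h_{d+1}=h$ and $u_{d+1}=\sqrt\alpha\,\mu/r$.

Problem (P) is in effect finite-dimensional. Dualizing the orthogonality constraints shows that $(x,r)$ is feasible if and only if
$$\sup_{\vartheta\in\mathbb R^{d+1}}\Big\{\mathbb E\big(|Z(x)+rh+\vartheta\cdot u|-y\big)_+^2-\|\vartheta\|^2\Big\}\le r^2/\alpha .$$
For $k=1$ and $u_0=0$, this is the scalar problem solved in [5].

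### C. Fundamental Limits

**Theorem 1 (NMSE of every iterate).** *Assume (A.1)–(A.3). At each step, (P) has a unique solution. Either $r>0$ and $\sqrt\alpha\|\mu\|=r$, or $r=0$ and $x=\pm e$. If the recursion has not stopped before step $k$, then, in probability,*
$$\boldsymbol\xi^T\mathbf x_k\to s_k,\qquad \mathrm{NMSE}(\mathbf x_k)\to(1-|s_k|)^2+\|w_k\|^2.\tag{8}$$
*The limiting NMSE is zero if and only if the recursion stops at step $k$. If it does, and if $\alpha>2$ and $\eta=0$, then with probability tending to one $\mathbf x_l=\pm\boldsymbol\xi$ for all $l>k$.*

With $k=1$ and (7), the theorem gives the exact performance of PhaseMax when the same measurements produce both the anchor and the polytope. The next result locates the transition for an independent guess.

**Theorem 2 (Phase transition of PhaseLamp).** *For each $k\ge1$ there are positive constants $c_k,C_k,\alpha_k$ such that the following holds for an independent guess, $\eta=0$ and $\alpha\ge\alpha_k$.*

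*(a) If $\rho\ge C_k\,\alpha^{-(2k-1)}$, then $\mathbb P(\mathbf x_k=\pm\boldsymbol\xi)\to1$.*

*(b) If $\rho\le c_k\,\alpha^{-(2k-1)}$, then the limiting NMSE of $\mathbf x_k$ is at least $1/4$. Moreover, $s_k/(\alpha^{2k-1}\rho)$ lies between two positive constants that depend only on $k$.*

For a weak anchor, $k$ iterations therefore succeed at an oversampling ratio of order $\rho^{-1/(2k-1)}$. The corresponding ratios from (2) and (4) are of order $\rho^{-1}$ and $\rho^{-1/3}$. Both theorems are proved in the appendix.

## III. Algorithmic Improvements

### A. Dithered PhaseLamp

The proof of Theorem 2 shows that an iteration amplifies the signal component as long as the new iterate has a substantial part outside the span of the earlier ones. Our lower bound on that part deteriorates with $k$, which is why $\alpha_k$ depends on $k$. Noise in the anchor supplies a new direction at every step.

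We call (6) with $\eta=(\log\alpha)/\alpha$ *dithered PhaseLamp*. It uses the same polytope throughout and takes no new measurements. If $\|\boldsymbol\xi\|$ is unknown, one can multiply $\eta$ by its consistent estimate $(\frac1m\sum_iy_i^2)^{1/2}$.

### B. Performance Guarantee

**Theorem 3 (Recovery from any positive correlation).** *There is an absolute constant $\alpha_0$ with the following property. For every $\alpha\ge\alpha_0$ and every independent guess with $\rho\in(0,1)$, dithered PhaseLamp satisfies*
$$\mathbb P(\mathbf x_k=\pm\boldsymbol\xi)\to1\qquad\text{for}\quad k=1+\Big\lceil\frac{5\log(1/\rho)}{\log\alpha}\Big\rceil .$$

The quality of the guess thus affects the number of linear programs but not the number of measurements.

## IV. Conclusion

We extended the exact analysis of PhaseMax to spectral anchors and to all iterates of PhaseLamp. This gave the order of the recovery threshold for every fixed number of iterations, and a randomized variant whose threshold is zero.

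We do not know whether the threshold of undithered PhaseLamp is zero at some finite $\alpha$. Theorem 2 shows only that it decays faster than any power of $\alpha$. The constants in Theorems 2 and 3 are not evaluated, so for moderate $\alpha$ one must use the recursion itself. Our limits keep $\rho$ and $k$ fixed as $n\to\infty$, and hence do not cover a uniformly random start.

## Appendix

### A. Notation and Gaussian Comparison

The matrix $\mathbf A$ has rows $\mathbf a_i^T$, and "w.h.p." means with probability tending to one. The symbol $\|\cdot\|$ denotes the Euclidean, operator or $L^2$ norm. Shorter vectors are padded with zeros. We write $v=(v_s,v_w)$, with last coordinate $v_d$, and $\mathrm{soft}(t;y)=\mathrm{sign}(t)(|t|-y)_+$.

The letter $H$ denotes a standard normal variable independent of $q$. Since the density of $y$ is at most one,
$$\mathbb E(|H|-My)_+^2\le \mathbb E|H|^3/(3M)\le1/M\qquad(M>0).\tag{9}$$

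We use two standard results. First, the singular values of an $l\times l'$ standard Gaussian matrix, $l\le l'$, lie within $\sqrt l+t$ of $\sqrt{l'}$ with probability at least $1-2\exp(-t^2/2)$ [16]. Second, let $\mathbf G,\mathbf g,\mathbf h$ have independent standard normal entries. For compact index sets and continuous $\psi$, Gordon's inequality [17], [18] states that
$$\mathbb P\Big(\min_{\mathbf w}\max_{\boldsymbol\nu}\{\boldsymbol\nu^T\mathbf G\mathbf w+\psi\}<t\Big)\le2\,\mathbb P\Big(\min_{\mathbf w}\max_{\boldsymbol\nu}\{\|\mathbf w\|\boldsymbol\nu^T\mathbf h+\|\boldsymbol\nu\|\mathbf g^T\mathbf w+\psi\}\le t\Big).\tag{10}$$

### B. Geometry of the Polytope

**Lemma 1.** *(a) There is $C=C(\alpha)$ such that w.h.p. $\mathcal K$ lies in the ball of radius $C$ and, for all $\mathbf v,\mathbf x\in\mathbb R^n$,*
$$\mathbf v^T\mathbf x\le\max_{\mathbf x'\in\mathcal K}\mathbf v^T\mathbf x'+C\|\mathbf v\|\,\|(|\mathbf A\mathbf x|-\mathbf y)_+\|/\sqrt m .$$
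*(b) Let $t>0$ satisfy $\alpha\mathbb E(H-ty)_+^2>1$. Then w.h.p. every $\mathbf x=s\boldsymbol\xi+\mathbf w\in\mathcal K$ with $\mathbf w\perp\boldsymbol\xi$ satisfies $t\|\mathbf w\|\le1-|s|$.*

*Proof.* (a) W.h.p. all singular values of $\mathbf A$ are of order $\sqrt m$, which bounds $\mathcal K$. Fix a small $\delta>0$. W.h.p. at most $\delta m$ of the $y_i$ are below $\delta$. By a union bound, w.h.p. every set of at most $2\delta m$ rows has least singular value at least $\sqrt n/2$.

Linear programming duality gives $\boldsymbol\lambda$ with $\mathbf A^T\boldsymbol\lambda=\mathbf v$ and $\sum_iy_i|\lambda_i|=\max_{\mathcal K}\mathbf v^T\mathbf x'\le C\|\mathbf v\|$. Let $I$ consist of the indices with $y_i<\delta$ and the $\lfloor\delta m\rfloor$ other indices with largest $|\lambda_i|$. Then $\|\boldsymbol\lambda_{I^c}\|_1\le C\|\mathbf v\|$ and $\|\boldsymbol\lambda_{I^c}\|_\infty\le C\|\mathbf v\|/m$, so $\|\boldsymbol\lambda_{I^c}\|\le C\|\mathbf v\|/\sqrt m$. Also,
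$$\|\boldsymbol\lambda_I\|\le2\|\mathbf v-\mathbf A^T\boldsymbol\lambda_{I^c}\|/\sqrt n\le C\|\mathbf v\|/\sqrt m.$$
The claim follows from $\mathbf v^T\mathbf x=\boldsymbol\lambda^T\mathbf A\mathbf x$.

(b) By symmetry take $s\ge0$. The case $\mathbf w=0$ is clear. The rows $\mathrm{sign}(\mathbf a_i^T\boldsymbol\xi)\mathbf a_i^T$, restricted to $\boldsymbol\xi^\perp$, form a Gaussian matrix $\mathbf G$ independent of $\mathbf y$. Feasibility gives $\mathbf G\mathbf w\le(1-s)\mathbf y$. A violation therefore yields a unit vector $\mathbf w'$ with $\mathbf G\mathbf w'\le t\mathbf y$.

Apply (10) to $\boldsymbol\nu^T(\mathbf G\mathbf w'-t\mathbf y)$, with $\boldsymbol\nu\ge0$ and $\|\boldsymbol\nu\|\le1$. The auxiliary value is at least $\|(\mathbf h-t\mathbf y)_+\|-\|\mathbf g\|$, which tends to infinity in probability. So w.h.p. no such $\mathbf w'$ exists. ∎

On the event in (b), an anchor $v_s\boldsymbol\xi+\mathbf v_w$ with $\mathbf v_w\perp\boldsymbol\xi$ and $|v_s|>\|\mathbf v_w\|/t$ has the unique maximizer $\mathrm{sign}(v_s)\boldsymbol\xi$. An admissible $t$ exists whenever $\alpha>2$. Hence the last sentence of Theorem 1 follows from (8).

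### C. Solving One Step of the Recursion

We call $q,h_0,\dots,h_d$ the *old* variables.

**Lemma 2.** *At each step, (P) has a unique solution. If $r=0$, then $x=\pm e$. If $r>0$, then $u=\sqrt\alpha\mu/r$ has norm one, and there is $\lambda=\sum_{j\le d}\beta_ju_j+\beta u$ with $\beta>0$ such that:*

1. *$\mathbb E[\lambda q]=v_s$, $\ \mathbb E[y|\lambda|]=v\cdot x$, and $\|\lambda\|\le2\sqrt\alpha\,(\|v_w\|+4\alpha\,v\cdot x)$.*
2. *$\chi\lambda=\mathrm{soft}\big(Z(x)+\chi\sum_{j\le d}\beta_ju_j+rh;\,y\big)$, where $\chi=r/(\sqrt\alpha\beta)$.*
3. *The event $S=\{\lambda\ne0\}$ has probability $1/\alpha$, and $\partial u/\partial h=\sqrt\alpha\,\mathbf 1_S$. On $S$ we have $|Z(x)+rh-\mu|=y$.*
4. *$v_d=\beta\,\mathbb E[uh_d]$, except possibly at the first step from a spectral guess.*

*Proof.* We use induction on the step. For an index $j$ created by (P), let $S_j$ be its event in item 3. For other indices let $S_j=\emptyset$. The earlier steps give two properties.

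- (i) Off $S_j$, $b_j$ agrees with a strictly increasing affine function of $h_j$ whose coefficients depend on earlier variables. The slope is $1$, except for the spectral index, where it is $1+\varphi>0$.
- (ii) $\mathbb E[u_ib_j]=0$ for $i\le j$, unless $j$ is the spectral index. For $i=j$ this follows from item 3 and Gaussian integration by parts.

*Duality.* Let $\lambda^\perp$ be the part of $\lambda$ orthogonal to $u_0,\dots,u_d$. Consider
$$\min\ \mathbb E[y|\lambda|]\quad\text{s.t.}\quad\mathbb E[\lambda Z(x')]=v\cdot x'\ \text{ for all }x',\qquad\|\lambda^\perp\|\le\sqrt\alpha\,\mathbb E[\lambda h].\tag{D}$$
The map $Z$ is injective, since $\|Z(x)\|\ge(1-\alpha^{-1/2})\|x\|$. So the equalities have a solution in the old variables. Adding a large multiple of $h$ makes the inequality strict.

A feasible $\lambda$ satisfies $\mathbb E[\lambda u_j]=\sqrt\alpha(\mathbb E[\lambda h_j]-v_j)$. Hence $\|\lambda\|\le\sqrt\alpha(\|v_w\|+\mathbb E[\lambda H])$ for some normalized linear combination $H$ of $h_0,\dots,h_d,h$. By (9) with $M=4\alpha$,
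$$\mathbb E[\lambda H]\le4\alpha\,\mathbb E[y|\lambda|]+\|\lambda\|/(2\sqrt\alpha).$$
Therefore
$$\|\lambda\|\le2\sqrt\alpha\,\big(\|v_w\|+4\alpha\,\mathbb E[y|\lambda|]\big).\tag{11}$$
By weak compactness, (D) has a minimizer $\lambda$, which we now fix.

For any $(x,r,\mu)$ feasible in (P), put $z=Z(x)+rh-\mu$. Then
$$\mathbb E[y|\lambda|]-v\cdot x=\mathbb E\big[y|\lambda|-\lambda z\big]+\big(r\,\mathbb E[\lambda h]-\mathbb E[\lambda^\perp\mu]\big),\tag{12}$$
and both terms on the right are nonnegative.

Strict feasibility gives Lagrange multipliers $x$ and $r\ge0$ for (D). Stationarity reads $z=Z(x)+rh-\mu$, where $z$ is a subgradient of $\mathbb E[y|\lambda|]$ and $\mu$ is a subgradient of $r\|\lambda^\perp\|/\sqrt\alpha$. This triple is feasible in (P), and complementary slackness makes (12) vanish. Thus the solutions of (P) are exactly the feasible points at which both terms in (12) vanish. Item 1 follows.

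*The number $\beta=\|\lambda^\perp\|$ is positive.* If $d$ is not the spectral index, (ii) gives
$$0<v_d=\mathbb E[\lambda b_d]=\mathbb E[\lambda^\perp h_d].\tag{13}$$
In the remaining case, suppose that $\lambda^\perp=0$. Then $\lambda$ is a nonzero multiple of $u_0$, and any solution has $z=y\,\mathrm{sign}\lambda$ on $\{\varphi\ne0\}$. This function does not involve $h$, so $r^2/\alpha\ge\|\mu\|^2\ge r^2\,\mathbb P(\varphi\neq0)$. By (A.3), $r=0$. Then $Z(x)=y\,\mathrm{sign}\lambda$ on $\{\varphi\ne0\}$. This is impossible, because the left side is affine in $h_0$ and the right side is a nonconstant step function of $h_0$.

*Solutions with $r=0$.* Here $z=Z(x)$, and $\lambda$ vanishes off $N=\{|Z(x)|=y\}$. Suppose that $x=(s,w)\ne\pm e$. If $w=0$, then $\mathbb P(N)=0$. Otherwise let $j$ be the last index at which $w$ is nonzero. By (i), $N\subset S_j$ up to a null set. In both cases $\mathbb P(N)\le1/\alpha$, so
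$$\beta/\sqrt\alpha\le\mathbb E[\lambda h]=\mathbb E[\lambda^\perp h\mathbf 1_N]\le\beta\sqrt{\mathbb P(N)}\le\beta/\sqrt\alpha .$$
Equality forces $\lambda^\perp$ to be a positive multiple of $h\mathbf 1_N$. On $N$, the variable $\lambda$ then takes both signs as $h$ varies, which contradicts $\lambda z=y|\lambda|$. Hence $x=\pm e$.

*Solutions with $r>0$.* The second term in (12) vanishes only if $\mu=\chi\lambda^\perp$ and $\mathbb E[\lambda h]=\beta/\sqrt\alpha$. Thus $u=\lambda^\perp/\beta$, and (13) is item 4. Moreover,
$$z+\chi\lambda=Z(x)+\chi(\lambda-\lambda^\perp)+rh.$$
Together with $|z|\le y$ and $\lambda z=y|\lambda|$, this gives item 2. Differentiating gives $\partial u/\partial h=\sqrt\alpha\mathbf 1_S$. Integration by parts then yields $1/\sqrt\alpha=\mathbb E[uh]=\sqrt\alpha\,\mathbb P(S)$, which proves item 3.

*Uniqueness.* If all solutions have $r=0$, they form a convex subset of $\{\pm e\}$, hence a single point. Otherwise let $(x,r,\mu)$ be a solution with $r>0$, and let $(x',r',\mu')$ be any solution. Then $\mu'=r'u/\sqrt\alpha$, so $rz'-r'z=Z(rx'-r'x)$. On $S$ the left side equals $(r-r')y\,\mathrm{sign}\lambda$. By item 2, both signs occur for almost every value of the old variables. Hence $r=r'$, and then $x=x'$. ∎

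### D. Convergence Analysis

We build one infinite-dimensional model of $\mathbf A$, place the recursion inside it, and compare the model with the finite problem.

*1) The model.* Fix a number $K$ of steps. Let $(g_t)_{t\ge-K}$ be independent standard normal variables with $g_0=q$. Put $f_t=0$ for $t\le0$. Let $(f_t)_{t\ge1}$ be an orthonormal basis of $L^2(g)$ consisting of polynomials, with $f_t$ depending only on $(g_{t'})_{t'<t}$. To obtain one, enumerate the Hermite products and always take the first unused admissible one.

For $c\in\ell^2$, define
$$Wc=\sum_tc_tg_t,\qquad Jc=\sum_tc_tf_t,\qquad\mathcal A=W-J/\sqrt\alpha .$$
Both $W$ and $J^*$ are isometries. Let $\varepsilon_t$ be the coordinate vectors of $\ell^2$.

An *embedding* of a state is an orthonormal family $\zeta_0,\dots,\zeta_d\perp\varepsilon_0$ with the following property. With $h_j=W\zeta_j$, we have $\zeta_j=J^*u_j$ if $u_j\ne0$, and $\zeta_j=\varepsilon_t$ for some $t<0$ if $u_j=0$. We identify $x=(s,w)$ with $s\varepsilon_0+\sum_jw_j\zeta_j$. Then $\mathcal Ax=Z(x)$.

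Let $u$ be a unit-norm function of the old variables and $h$. Let $\pi_l$ be the squared norm of its Hermite component of degree $l$ in $h$. If $H,H'$ are jointly standard normal with correlation $\gamma$ and independent of the old variables, then
$$\mathbb E[u(\cdot,H)u(\cdot,H')]=Q(\gamma):=\sum_l\pi_l\gamma^l .$$
Suppose that $\sum_ll\pi_l=\mathbb E(\partial u/\partial h)^2\le1$ and $\pi_1<1$. For $-1\le\gamma<1$ we have $1-\gamma^l\le l(1-\gamma)$, strictly if $l\ge2$. It follows that
$$Q(\gamma)>\gamma\qquad(-1\le\gamma<1).\tag{14}$$
This applies to the function $u$ in Lemma 2: by item 3, its derivative has norm one and is not constant in $h$. By (5), it also applies to the spectral $u_0$, with $q$ as the only old variable.

**Lemma 3.** *In these two cases, any embedding extends to the state enlarged by $u$.*

*Proof.* Let $\Sigma$ be the set of unit vectors orthogonal to $\varepsilon_0$ and to the $\zeta_j$. The map $\Psi(\zeta)=J^*u(\cdot,W\zeta)$ sends $\Sigma$ into itself, and $\langle\Psi\zeta,\Psi\zeta'\rangle=Q(\langle\zeta,\zeta'\rangle)$. In particular, $\Psi$ is continuous.

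The sets $\Psi^i(\Sigma)$ are nested. The infimum of the inner products within $\Psi^i(\Sigma)$ therefore increases to a limit $\gamma_*$, which satisfies $\gamma_*\ge\min_{[\gamma_*,1]}Q$. By (14), $\gamma_*=1$. So the iterates of $\Psi$ form a Cauchy sequence, and their limit is a fixed point. This is the required vector. ∎

*2) Revealing the matrix.* We construct orthonormal vectors $\mathbf e_t\in\mathbb R^n$ and independent standard Gaussian vectors $\mathbf g_t\in\mathbb R^m$. Write $\mathbf f_t$ for $f_t$ applied row by row, and $\mathbf P_t$ for the projection onto $\{\mathbf f_1,\dots,\mathbf f_t\}^\perp$.

Let $\mathbf e_0,\mathbf e_{-1},\dots,\mathbf e_{-K}$ be the Gram–Schmidt vectors of $\boldsymbol\xi,\mathbf x_{\rm init},\boldsymbol\omega_2,\dots,\boldsymbol\omega_K$. For a spectral guess, replace $\mathbf x_{\rm init}$ in this list by an independent random vector. Put $\mathbf g_t=\mathbf A\mathbf e_t$ for $t\le0$. We maintain the following property:

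> (R) Given everything revealed through stage $t$, the restriction of $\mathbf A$ to $\{\mathbf e_{t'}:t'\le t\}^\perp$ has the law of $\mathbf P_t\mathbf G$, with $\mathbf G$ standard Gaussian.

Let $\mathbf B=\mathbf P_{t-1}\mathbf G$ be the restriction at stage $t-1$, and let $\hat{\mathbf f}$ be the normalization of $\mathbf P_{t-1}\mathbf f_t$. Then
$$\mathbf B=\hat{\mathbf f}(\mathbf B^T\hat{\mathbf f})^T+\mathbf P_t\mathbf G,$$
and the two terms are independent. Reveal $\mathbf B^T\hat{\mathbf f}$ and set $\mathbf e_t=-\mathbf B^T\hat{\mathbf f}/\|\mathbf B^T\hat{\mathbf f}\|$. Next reveal $\mathbf g_t=\mathbf P_t\mathbf A\mathbf e_t+(\mathbf I-\mathbf P_t)\mathbf g'$, where $\mathbf g'$ is a fresh Gaussian vector. This preserves (R). For each fixed $t$, the law of large numbers gives
$$\|\mathbf A\mathbf e_t-\mathbf g_t+\mathbf f_t/\sqrt\alpha\|=o_{\mathbb P}(\sqrt m).\tag{15}$$

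For $c\in\ell^2$, write $[c]_T=\sum_{t\le T}c_t\mathbf e_t$. A random vector $\mathbf x$ *tends to* $c$ if, for every $\epsilon>0$,
$$\lim_{T\to\infty}\limsup_{n\to\infty}\mathbb P(\|\mathbf x-[c]_T\|>\epsilon)=0.$$
This notion respects linear combinations and inner products. To prove (8), it suffices to show that $\mathbf x_k$ tends to $\bar x_k$.

*3) An outer bound.* Let $h$ be a standard normal variable independent of $g$. Let $\mathcal K_T$ be the set of pairs $(c,r)$, with $c$ supported on $t\le T$ and $r\ge0$, for which some $\mu\in L^2(g_{\le T},h)$ satisfies
$$|\mathcal Ac+rh-\mu|\le y,\qquad\mu\perp f_1,\dots,f_T,\qquad\sqrt\alpha\|\mu\|\le r.\tag{16}$$
For $\mathbf x\in\mathbb R^n$, let $c(\mathbf x)=(\mathbf e_t^T\mathbf x)_{t\le T}$, and let $r(\mathbf x)$ be the norm of the remaining part of $\mathbf x$.

**Lemma 4.** *Fix $T$ and $\epsilon>0$. W.h.p., for every $\mathbf x\in\mathcal K$, the pair $(c(\mathbf x),r(\mathbf x))$ lies within $\epsilon$ of $\mathcal K_T$.*

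*Proof.* Let $(c,r)\notin\mathcal K_T$. The sums $z+\mu$, with $|z|\le y$ and $\mu$ obeying the last two conditions in (16), form a weakly compact convex set. Separating $\mathcal Ac+rh$ from it gives $\nu$ with $\|\nu\|<1$ and
$$2\delta:=\mathbb E[\nu(\mathcal Ac+rh)]-\mathbb E[y|\nu|]-r\|\nu^\perp\|/\sqrt\alpha>0,$$
where $\nu^\perp$ is the part orthogonal to $f_1,\dots,f_T$. Define
$$\Phi(\mathbf x)=m^{-1/2}\max\big\{\boldsymbol\nu^T\mathbf A\mathbf x-\mathbf y^T|\boldsymbol\nu|:\ \|\mathbf P_T\boldsymbol\nu\|\le1,\ \|(\mathbf I-\mathbf P_T)\boldsymbol\nu\|\le1\big\}.$$
This function vanishes on $\mathcal K$ and is w.h.p. $C$-Lipschitz.

Consider its minimum over $\{c(\mathbf x)=c,\ r(\mathbf x)=r\}$. We condition as in (R), absorb the maximum over $(\mathbf I-\mathbf P_T)\boldsymbol\nu$ into $\psi$, and apply (10). For any admissible $\boldsymbol\nu$, the auxiliary value is at least
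$$m^{-1/2}\big(\boldsymbol\nu^T(\mathbf A[c]_T+r\mathbf P_T\mathbf h)-\mathbf y^T|\boldsymbol\nu|-r\|\mathbf P_T\boldsymbol\nu\|\,\|\mathbf g\|\big).$$
Take $\boldsymbol\nu$ to be $\nu/\sqrt m$ applied row by row. By (15), this bound converges to $2\delta$. So w.h.p. the minimum is at least $\delta$, and no point of $\mathcal K$ has its pair in a fixed neighborhood of $(c,r)$. Since $\mathcal K$ is bounded, finitely many such neighborhoods suffice. ∎

*4) The initial guess.* An independent guess tends to $\bar x_0$ with $\zeta_0=\varepsilon_{-1}$. Likewise, $\boldsymbol\omega_k$ tends to $\varepsilon_{-k}$.

For a spectral guess, embed $u_0$ by Lemma 3 and put $X=\rho q+\sqrt{1-\rho^2}\,h_0$. Then $\mathcal A\bar x_0=(1+\varphi)X$ and $\mathcal T(y)(1+\varphi)=\tau\varphi$. Using (7) and then (5),
$$\mathcal A^*\big(\mathcal T(y)\mathcal A\bar x_0\big)=\tau\Big(\rho\,\mathbb E[\varphi q^2]\,\varepsilon_0+\sqrt{1-\rho^2}\,(\mathbb E\varphi+1/\alpha)\,\zeta_0\Big)=\tau(\mathbb E\varphi+1/\alpha)\,\bar x_0 .$$

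If $\nu$ is a finite combination of the $f_t$ and $\boldsymbol\nu$ is its row-by-row version, then $\mathbf A^T\boldsymbol\nu/m$ tends to $\mathcal A^*\nu$, by (R) and (15). Such $\nu$ are dense, $\mathcal T$ is bounded, and $\|\mathbf A\|=O_{\mathbb P}(\sqrt m)$. Hence $[\bar x_0]_T$ is an approximate eigenvector of $\mathbf D$ with eigenvalue $\tau(\mathbb E\varphi+1/\alpha)$, with an error that vanishes as $n\to\infty$ and then $T\to\infty$. All eigenvalues but the largest stay a fixed distance below this value. Since $\rho>0$ fixes the sign, $\mathbf x_{\rm init}$ tends to $\bar x_0$.

*5) Proof of Theorem 1.* Assume inductively that the state is embedded and that $\mathbf v_k$ tends to $v$. Let $(x_*,r_*,\mu_*)$ solve (P). If $r_*>0$, Lemma 3 gives a vector $\zeta$ with $\bar x_k=x_*+r_*\zeta$. Otherwise $\bar x_k=x_*$.

In both cases $|\mathcal A\bar x_k|\le y$. Apply Lemma 1(a) to $[\bar x_k]_T$, use (15), and let $T\to\infty$. This gives
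$$\mathbf v_k^T\mathbf x_k\ge v\cdot x_*-o_{\mathbb P}(1).$$
In view of Lemma 4, it remains to prove a deterministic statement.

*Claim. Suppose that $(c_T,r_T)\in\mathcal K_T$ and $\liminf v\cdot c_T\ge v\cdot x_*$ along a sequence $T\to\infty$. Then $c_T\to\bar x_k$ and $r_T\to0$.*

Let $\mu_T$ be as in (16). Since $\mu_T\perp Jc_T$, that condition implies $(1-\alpha^{-1/2})(\|c_T\|^2+r_T^2)^{1/2}\le1$. Thus $\mu_T$ is bounded, and $\mathbb E[\mu_T\nu]\to0$ for each fixed $\nu\in L^2(g)$.

Write $c_T=x_T+c_T'$, where $x_T$ is the projection onto the span of $\varepsilon_0,\zeta_0,\dots,\zeta_d$. Define
$$R_T^2=\|c_T'\|^2+r_T^2,\qquad R_TH_T=Wc_T'+r_Th,\qquad\tilde\mu_T=Jc_T'/\sqrt\alpha+\mu_T,$$
with $H_T=h$ if $R_T=0$. Then $H_T$ is standard normal and independent of the old variables. Moreover,
$$|Z(x_T)+R_TH_T-\tilde\mu_T|\le y,\qquad\mathbb E[\tilde\mu_Tu_j]\to0,\qquad\alpha\|\tilde\mu_T\|^2\le R_T^2+o(1).\tag{17}$$
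The last bound uses $\mathbb E[\mu_TJc_T']=-\mathbb E[\mu_TJx_T]\to0$.

Let $\bar\mu_T(\cdot,H_T)$ be the conditional expectation of $\tilde\mu_T$ given the old variables and $H_T$. By (17), every weak limit point of $(x_T,R_T,\bar\mu_T)$ is feasible in (P), and by hypothesis it is optimal. Uniqueness gives $x_T\to x_*$, $R_T\to r_*$ and $\bar\mu_T\rightharpoonup\mu_*$. This proves the claim if $r_*=0$.

If $r_*>0$, then $\mathbb E[\tilde\mu_T\,\mu_*(\cdot,H_T)]\to\|\mu_*\|^2=r_*^2/\alpha$. With (17), this gives
$$\|\sqrt\alpha\,\tilde\mu_T-r_*u(\cdot,H_T)\|\to0 .$$
Take the inner product with $J\zeta=u(\cdot,W\zeta)$, and set $\gamma_T=\mathbb E[H_TW\zeta]=\langle c_T',\zeta\rangle/R_T$. We obtain $\gamma_T-Q(\gamma_T)\to0$, so $\gamma_T\to1$ by (14). Finally,
$$\|c_T'-R_T\zeta\|^2+r_T^2=2R_T^2(1-\gamma_T)\to0.$$
This proves the claim and the theorem. ∎

### E. Phase Transition Calculations

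From now on the guess is independent and $\alpha$ is large. We write $\lambda_j,\beta_j,r_j$ for the objects $\lambda,\beta,r$ of step $j$. Also, $s_0=\rho$ and $r_0=\|w_0\|=\sqrt{1-\rho^2}$. Outside (F3), $h$ now denotes the vector of all the $h_i$ created so far.

*1) Four preliminary facts.*

**(F1)** For $t\ge1$ we have $\mathbb E(H-ty)_+^2\ge\mathbb P(H\ge2)\,\mathbb P(y\le1/t)\ge c/t$. So Lemma 1(b) holds with $t=\alpha/C_0$ for an absolute constant $C_0\ge1$. By Theorem 1,
$$\|w_j\|\le C_0(1-|s_j|)/\alpha\qquad(j\ge1).$$

**(F2)** Call a limiting anchor *good* if $|v_s|>C_0\|v_w\|/\alpha$. At a step with a good anchor, the algorithm returns $\pm\boldsymbol\xi$ w.h.p., and the recursion stops. If the recursion stops and $\eta\le1$, every later step of the algorithm has a good limiting anchor. At a step where it does not stop, (F1) and Lemma 2 therefore give
$$\mathbb E[y|\lambda|]\le C_0\|v_w\|/\alpha,\qquad\|\lambda\|\le C\sqrt\alpha\,\|v_w\|.$$

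**(F3)** If $u_d=0$, the value of (P) is at least $v_d/(3\alpha)$. To see this, take $r=1/(3\alpha)$, let $x$ be $r$ times the last coordinate vector, and let $\mu=\mathrm{soft}(r(h_d+h);y)$. This $\mu$ is odd in $(h_d,h)$, hence orthogonal to every $u_j$. By (9), $\|\mu\|^2\le2\sqrt2\,r^3\le r^2/\alpha$.

**(F4)** By item 2 of Lemma 2, $\lambda_j$ is obtained by soft-thresholding $s_jq+w_j\cdot h$ plus a linear combination of earlier $u$'s. The new $u$ is a linear combination of $\lambda_j$ and earlier $u$'s. Define $\Lambda_j(y,h)$ by the same formulas with all terms $s_iq$ deleted. It is odd in $h$. If a vector $\kappa$ satisfies $\kappa\cdot w_i=s_i$ for $1\le i\le j$, then
$$\lambda_j=\Lambda_j(y,h+q\kappa).$$

*2) Each iterate has a substantial new component.* In the rest of this subsection $\eta=0$, so step $j$ creates index $j$. The constants $c,C$, and those implicit in $\asymp$, may depend on $k$ but not on $\alpha$ or $\rho$.

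**Lemma 5.** *If the recursion does not stop at steps $1,\dots,k$, then for $1\le j\le k$,*
$$r_j\ge c\|w_j\|,\qquad\beta_j\asymp\|\lambda_j\|\asymp\sqrt\alpha\,\|w_{j-1}\|.$$

*Proof.* Let $E=\{\alpha y\le C_0\|h\|\}$. Off $E$, (F1) gives $|s_jq+w_j\cdot h|\le y$. By induction, every $\lambda_j$ and $u_j$ vanishes there. For $M\ge1$, let $B=\{\alpha y\le M\}$. Integrating first over $y$ gives
$$\mathbb E[(1+\|h\|^2)\mathbf 1_E]\le\frac C\alpha,\qquad\mathbb E[(1+\|h\|^2)\mathbf 1_{E\setminus B}]\le\frac C{M\alpha},\qquad\mathbb E[b_l^2\mathbf 1_B]\le\frac{4M}\alpha.\tag{18}$$

We first prove an anti-concentration bound. For every unit vector $\theta\in\mathbb R^{l+1}$ and all functions $t_\pm$ of $q$,
$$\alpha\,\mathbb P\big(B\cap\{\min_\pm|\theta\cdot b-t_\pm|\le\delta\}\big)\le1+\epsilon_l(\delta),\tag{19}$$
where $\epsilon_l$ depends only on $l$ and $M$, and $\epsilon_l(\delta)\to0$ as $\delta\to0$.

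Let $\delta\le1/2$. Suppose that $|\theta_l|\ge\sqrt\delta$, as is always the case for $l=0$. Off $S_l$, property (i) confines $h_l$ to two intervals of length at most $2\sqrt\delta$ determined by earlier variables. The left side of (19) is then at most $1+2M\sqrt\delta$.

Suppose instead that $|\theta_l|<\sqrt\delta$. By (18), the event $B\cap\{|b_l|>\delta^{-1/4}\}$ has probability at most $4M\sqrt\delta/\alpha$. Off this event, dropping the last coordinate and renormalizing reduces (19) to the case $l-1$ with tolerance $4\delta^{1/4}$. This proves (19) by induction on $l$.

We now prove the lemma by induction on $j$, starting from $r_0=\|w_0\|$. By item 4 of Lemma 2 and (18),
$$r_{j-1}=\beta_j\,\mathbb E[u_jh_{j-1}]\le C\beta_j/\sqrt\alpha .$$
By (F2) and the induction hypothesis,
$$\beta_j\le\|\lambda_j\|\le C\sqrt\alpha\|w_{j-1}\|\le C\sqrt\alpha\,r_{j-1}.$$
These bounds prove the second assertion, and they give $\sqrt\alpha\,\mathbb E[u_jh_{j-1}]\ge c$.

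Let $\bar u$ and $p$ be the conditional expectations of $u_j$ and $\mathbf 1_{S_j}$ given $q,h_0,\dots,h_{j-1}$. Splitting the last expectation over $B$ and $E\setminus B$ gives $c\le\sqrt M\|\bar u\|+C/\sqrt M$. Taking $M$ large shows that $\|\bar u\|^2\ge c_1>0$.

By item 3 of Lemma 2, the conditional expectation of $u_jh_j$ is $\sqrt\alpha\,p$. Bessel's inequality gives $\|\bar u\|^2+\alpha\mathbb Ep^2\le1=\alpha\mathbb Ep$. Hence, for every event $N$ determined by $q,h_0,\dots,h_{j-1}$,
$$c_1\le\alpha\mathbb E[p(1-p)]\le\alpha\mathbb P(S_j\triangle N)=\alpha\mathbb P(N)-1+2\alpha\mathbb P(S_j\setminus N).\tag{20}$$

Write $w_j=(w',r_j)$. If $w'=0$ there is nothing to prove. Otherwise choose $M$ anew and take
$$N=B\cap\Big\{\big||s_jq+w'\cdot b|-y\big|\le Mr_j\Big\}.$$
On $S_j$ we have $|s_jq+w'\cdot b+r_jb_j|=y$. Therefore, by (18),
$$\mathbb P(S_j\setminus N)\le\mathbb P(E\setminus B)+\mathbb P(B\cap\{|b_j|>M\})\le C/(M\alpha).$$
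For a large constant $M$, (20) gives $\alpha\mathbb P(N)\ge1+c_1/2$. Now apply (19) with $\theta=w'/\|w'\|$ and $\delta=Mr_j/\|w'\|$. It forces $\delta\ge c$, so $r_j\ge c\|w_j\|$. ∎

*3) Growth of the signal component.*

**Lemma 6.** *Fix $\Gamma\ge1$. Suppose that $\|w_j\|\ge1/(\Gamma\alpha)$ for $1\le j\le k$, and that $|s_j|\le\Gamma/\alpha^2$ for $1\le j<k$. If $\alpha$ is large in terms of $k$ and $\Gamma$, then*
$$c\min(1,\alpha^{2k-1}\rho)\le s_k\le C\alpha^{2k-1}\rho,$$
*with constants that depend only on $k$ and $\Gamma$.*

*Proof.* The recursion does not stop at steps $1,\dots,k$. In particular, $\rho\le C_0/\alpha$. Lemma 5 and (F1) give
$$r_j\asymp1/\alpha\quad(j\ge1),\qquad\sqrt\alpha\beta_1\asymp\alpha,\qquad\sqrt\alpha\beta_j\asymp1\quad(j\ge2).$$
Set $\kappa_0=0$, and define $\kappa_1,\dots,\kappa_k$ successively by $\kappa\cdot w_j=s_j$. Then
$$s_j=r_j\kappa_j+O(\|\kappa_{<j}\|/\alpha),\qquad\|\kappa_{<k}\|\le C/\alpha.\tag{21}$$

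Let $L_j=\Lambda_j/(\sqrt\alpha\beta_j)$, and let $\beta_{ji}$ be the coefficient of $u_i$ in $\lambda_j$. With $U_0=0$, the formulas in (F4) read
$$L_j=\mathrm{soft}\Big(h_j+\sum_{i<j}\Big[\frac{w_{j,i}}{r_j}(h_i-U_i)+\frac{\beta_{ji}}{\beta_j}U_i\Big];\ \frac y{r_j}\Big),\qquad U_j=L_j-\sum_{i<j}\frac{\beta_{ji}}{\beta_j}U_i .\tag{22}$$
The coefficients are bounded by Lemma 5. So $L_j$ and $U_j$ are $C$-Lipschitz in $h$. By (F1), they vanish when $\alpha y\ge C_0\|h\|$.

Item 1 of Lemma 2, (F4) and oddness give
$$\frac{s_{j-1}}{\sqrt\alpha\beta_j}=\mathbb E[yL_j(y,h+y\kappa)]=\mathbb E[yL_j(y,h+y\kappa_{<j})]+D_j(\kappa_j).\tag{23}$$
Here $D_j(t)$ is the change in the last expectation when $h_j$ is replaced by $h_j+yt$.

For shifts of norm at most $\alpha/(2C_0)$, the integrands vanish off $E'=\{\alpha y\le2C_0\|h\|\}$, and $\mathbb E[y^2\mathbf 1_{E'}]\le C\alpha^{-3}$. Also, $\mathbb E[yL_j(y,h)]=0$ by oddness. The Lipschitz bound therefore yields
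$$\big|\mathbb E[yL_j(y,h+y\kappa_{<j})]\big|\le C\alpha^{-3}\|\kappa_{<j}\|,\qquad|D_j(t)|\le C\alpha^{-3}|t|\quad\text{for }|t|\le\frac{\alpha}{4C_0}.\tag{24}$$

For a lower bound, note that $L_j$ is nondecreasing in $h_j$. The event $\{1\le\alpha y\le2,\ \|h_{<j}\|\le1,\ h_j\ge C'\}$ has probability at least $c/\alpha$. If $C'$ is a large constant, then on this event the argument in (22), evaluated at $h+y\kappa_{<j}$, exceeds the threshold. For $t\ge0$ the integrand of $D_j(t)$ there equals $y^2t$. Using $h_j\le-C'$ for $t<0$, we get
$$\mathrm{sign}(t)\,D_j(t)\ge c\,\alpha^{-3}|t|\qquad\text{for all }t.\tag{25}$$

Assume inductively that $\kappa_i\asymp\alpha^{2i}\rho$ for $1\le i<j$. By (21), or directly when $j=1$, the left side of (23) is $\asymp\alpha^{2j-3}\rho$. By (24), the first term on the right is $O(\alpha^{2j-5}\rho)$. So $D_j(\kappa_j)\asymp\alpha^{2j-3}\rho$, and (24) and (25) give
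$$c\min(\alpha,\alpha^{2j}\rho)\le\kappa_j\le C\alpha^{2j}\rho .$$
For $j<k$ we have $\kappa_j\le C/\alpha$, so $\kappa_j\asymp\alpha^{2j}\rho$ and the induction continues. For $j=k$ we have $\|\kappa_{<k}\|\le C\alpha^{-2}\min(\alpha,\alpha^{2k}\rho)$, and (21) completes the proof. ∎

*4) Proof of Theorem 2.* For $j\ge2$, the point $\mathbf x_{j-1}$ is feasible at step $j$. In the limit,
$$\bar x_{j-1}\cdot\bar x_j\ge\|\bar x_{j-1}\|^2.\tag{26}$$

(a) If one of the first $k$ anchors is good, the conclusion follows from (F2). Suppose that none is. Then $\rho\le C_0/\alpha$, which settles the case $k=1$. Also, $|s_j|\le C_0^2/\alpha^2$ for $1\le j\le k-1$.

By (F3) and (26), $\|\bar x_j\|\ge\|\bar x_1\|\ge1/(4\alpha)$. Hence $\|w_j\|\ge1/(5\alpha)$ for these $j$. Lemma 6, applied to $k-1$ steps, gives
$$c\min(1,\alpha^{2k-3}\rho)\le C_0^2/\alpha^2.$$
Thus $\rho\le C\alpha^{-(2k-1)}$, which is a contradiction when $C_k$ is large.

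(b) We show by induction that $\|w_j\|\ge2^{-j-1}/\alpha$ for $1\le j\le k$. By (F3), $\|w_1\|\ge r_0/(3\alpha)-\rho\ge1/(4\alpha)$.

Let $2\le j\le k$, and suppose that the bound holds before step $j$. Apply Lemma 6 with $\Gamma=2^{k+1}$ to $1,\dots,j-1$ steps in turn. For small $c_k$ it gives
$$0<s_i\le Cc_k\alpha^{-2}\le\tfrac12(\Gamma\alpha)^{-2}\qquad(1\le i<j).$$
In particular, $s_{j-1}\le\|w_{j-1}\|^2/2$. Then (26) yields $w_{j-1}\cdot w_j\ge\|w_{j-1}\|^2/2$, so $\|w_j\|\ge\|w_{j-1}\|/2$.

Lemma 6 now applies to all $k$ steps and gives $s_k\asymp\alpha^{2k-1}\rho$. For small $c_k$ this is at most $1/2$, and (8) finishes the proof. ∎

### F. Analysis of Dithered PhaseLamp

In this subsection all constants are absolute. We first replace (23) by an inequality that does not depend on the number of steps.

**Lemma 7.** *Suppose that the recursion does not stop at steps $1,\dots,k$, and that $\kappa\cdot w_j=s_j$ for $1\le j\le k$. Then the anchor of step $k$ satisfies*
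$$|v_s|\le C\alpha^{-1/4}\,\|v_w\|\,\|\kappa\|.$$

*Proof.* If $\|\kappa\|>1$, this holds because the anchor is not good. Otherwise let $h'=h+q\kappa$. By (F4), $\lambda_k$ is a function of $(y,h')$. Bayes' rule gives $\mathbb E[q\mid y,h']=y\tanh(y\,\kappa\cdot h')$.

Write $\kappa\cdot h=\|\kappa\|H$ and $Y=y(|H|+y)$. Then
$$|v_s|=|\mathbb E[\lambda_kq]|\le\|\kappa\|\,\mathbb E[|\lambda_k|\,yY]\le\|\kappa\|\,\big(\mathbb E[y|\lambda_k|]\big)^{1/2}\big(\|\lambda_k\|\,\|yY^2\|\big)^{1/2}.$$
The bounds in (F2) complete the proof. ∎

*Proof of Theorem 3.* Let $K=\lceil5\log(1/\rho)/\log\alpha\rceil$. By (F2), it suffices to show that one of the first $K+1$ anchors is good. Suppose that none is. Then the recursion does not stop at steps $1,\dots,K$, and $\rho\le C_0/\alpha$. By (F1), the anchors after the first have $\|v_w\|\le2\eta$. Hence
$$|s_k|\le2C_0\eta/\alpha,\qquad\|\bar x_k\|\le C/\alpha\qquad(1\le k\le K).\tag{27}$$

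Let $\iota_k$ be the last coordinate vector of the $k$-th anchor. It is orthogonal to $w_1,\dots,w_{k-1}$. For $k\ge2$, (F3) and (27) give
$$\eta\,\iota_k\cdot w_k\ge\frac{\eta}{3\alpha}-\frac C{\alpha^2}.$$
For $k=1$, they give $r_0\,\iota_1\cdot w_1\ge r_0/(3\alpha)-C/\alpha^2$. Since $\alpha\eta=\log\alpha$ is large, $\iota_k\cdot w_k\ge1/(4\alpha)$ in both cases.

Starting from $\kappa^{(0)}=0$, obtain $\kappa^{(k)}$ by adding to $\kappa^{(k-1)}$ the multiple of $\iota_k$ that makes $\kappa^{(k)}\cdot w_k=s_k$. The earlier equations are preserved. By (F1), the norms $N_k=\|\kappa^{(k)}\|$ satisfy
$$N_k\le C_1\big(N_{k-1}+\alpha|s_k|\big).\tag{28}$$
For large $\alpha$, Lemma 7 gives
$$N_1\ge\alpha^{1/5}\rho,\qquad N_k\ge\frac{c\,\alpha^{1/4}}{\log\alpha}\,\alpha|s_{k-1}|\quad(k\ge2).\tag{29}$$

By (28), $\alpha|s_1|\ge N_1/(2C_1)$. Suppose that $\alpha|s_{k-1}|\ge N_{k-1}/(2C_1)$. If $\alpha_0$ is large, (29) gives
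$$N_k\ge\alpha^{1/5}N_{k-1}\ge2C_1N_{k-1}.$$
Then (28) gives $\alpha|s_k|\ge N_k/(2C_1)$. By induction and (27),
$$1\le\alpha^{K/5}\rho\le N_K\le2C_1\alpha|s_K|\le4C_0C_1\frac{\log\alpha}{\alpha}.$$
This is false for $\alpha\ge\alpha_0$. ∎

## References

[1] S. Bahmani and J. Romberg, "Phase retrieval meets statistical learning theory: A flexible convex relaxation," arXiv:1610.04210, 2016.

[2] T. Goldstein and C. Studer, "PhaseMax: Convex phase retrieval via basis pursuit," arXiv:1610.07531, 2016.

[3] P. Hand and V. Voroninski, "An elementary proof of convex phase retrieval in the natural parameter space via the linear program PhaseMax," arXiv:1611.03935, 2016.

[4] O. Dhifallah and Y. M. Lu, "Fundamental limits of PhaseMax for phase retrieval: A replica analysis," arXiv:1708.03355, 2017.

[5] O. Dhifallah, C. Thrampoulidis, and Y. M. Lu, "Phase retrieval via linear programming: Fundamental limits and algorithmic improvements," arXiv:1710.05234, 2017.

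[6] O. Dhifallah, C. Thrampoulidis, and Y. M. Lu, "Phase retrieval via polytope optimization: Geometry, phase transitions, and new algorithms," arXiv:1805.09555, 2018.

[7] F. Salehi, E. Abbasi, and B. Hassibi, "A precise analysis of PhaseMax in phase retrieval," arXiv:1801.06609, 2018.

[8] Y. M. Lu and G. Li, "Phase transitions of spectral initialization for high-dimensional nonconvex estimation," arXiv:1702.06435, 2017.

[9] M. Mondelli and A. Montanari, "Fundamental limits of weak recovery with applications to phase retrieval," arXiv:1708.05932, 2017.

[10] M. Celentano, C. Cheng, A. Pananjady, and K. A. Verchand, "State evolution beyond first-order methods I: Rigorous predictions and finite-sample guarantees," arXiv:2507.19611, 2025.

[11] J. Zhang and S. Li, "State evolution and universality of iterated linear programs for the binary perceptron," arXiv:2611.04294, 2026.

[12] E. Bolthausen, "An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model," *Comm. Math. Phys.*, vol. 325, 2014.

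[13] M. Celentano, "Sudakov–Fernique post-AMP, and a new proof of the local convexity of the TAP free energy," *Ann. Probab.*, vol. 52, 2024.

[14] A. Montanari, F. Ruan, Y. Sohn, and J. Yan, "The generalization error of max-margin linear classifiers," arXiv:1911.01544, 2019.

[15] M. Mondelli and R. Venkataramanan, "Approximate message passing with spectral initialization for generalized linear models," *J. Stat. Mech.*, 114003, 2022.

[16] K. R. Davidson and S. J. Szarek, "Local operator theory, random matrices and Banach spaces," in *Handbook of the Geometry of Banach Spaces*, vol. 1, 2001.

[17] Y. Gordon, "Some inequalities for Gaussian processes and applications," *Israel J. Math.*, vol. 50, pp. 265–289, 1985.

[18] C. Thrampoulidis, S. Oymak, and B. Hassibi, "Regularized linear regression: A precise analysis of the estimation error," in *Proc. 28th Conference on Learning Theory*, 2015, pp. 1683–1709.
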